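# Can one charm distribution reveal the whole cooling history of the plasma?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsallis fits to D-meson spectra have been used to estimate one ratio of proper times, by reading a fit parameter as a temperature and assuming ideal Bjorken cooling. We replace both assumptions by relativistic Langevin dynamics with momentum-independent diffusion. We prove that the rest-frame charm distribution at freeze-out determines the entire temperature and expansion history, among all piecewise analytic histories. The equation of state, the diffusion coefficient and the parameters of the production spectrum need not be known. For Tsallis production, the ratio of production time to freeze-out time is determined as well. The key is an exact thermometer: the logarithmic slope of the distribution, continued to zero energy, equals the inverse temperature of the medium arbitrarily far from equilibrium. We also prove stable recovery of finitely many parameters from finitely many momentum bins. No data are fitted.

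## 1. Introduction

Heavy-ion collisions at RHIC and the LHC create a quark–gluon plasma that expands and cools within roughly 10 fm/$c$. Light hadrons mainly record the end of this process. Charm quarks are created at its beginning, so one may ask how much of the history can be read from their final momenta.

An answer has been proposed using the Tsallis-thermometer [1,2]. Gyulai, Bíró, Vértesi and Barnaföldi [3] extracted common Tsallis temperatures for D mesons and for light-flavour hadrons. Inserting them into the Bjorken law $\tau\propto T^{-3}$ [4], they found $\tau_{\rm D}=(0.18\pm0.06)\,\tau_{\rm LF}$. Their later analysis by species gave $\tau_{\rm D}/\tau_\pi\approx0.03$ [5]. Both estimates postulate the cooling law. Both also postulate that a fitted parameter equals the temperature of the medium at some earlier moment.

Transport studies work in the forward direction. The non-relativistic Langevin equation is exactly solvable in Bjorken flow [6], and recent relativistic simulations show how the memory of the production spectrum fades [7,8]. They do not decide whether different histories can leave the same final distribution. The related inverse problem for the heat equation in [9] uses the response to all initial states, whereas a collision offers one, imperfectly known.

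In this work we prove that one final distribution suffices. The time ratio and the cooling law then both follow from the distribution. Our starting point is an analogue of Kato's cusp condition [10], in which a singular coefficient fixes a logarithmic derivative of every solution. Here the singularity is that of the relativistic velocity at complex momentum.

## 2. Method

We use the relativistic Ornstein–Uhlenbeck process [11], which is the charm transport model of [8]. In a transversely uniform Bjorken flow, the rest-frame momentum distribution per unit space-time rapidity obeys

$$
\partial_\tau f=\nabla\cdot\Big[\frac{\kappa}{2}(\nabla f+\beta\,\mathbf v f)+\frac{p_z}{\tau}\,\mathbf e_z f\Big],\qquad \mathbf v=\frac{\mathbf p}{E},\quad E=\sqrt{m^2+\mathbf p^2}. \tag{1}
$$

The mass $m>0$ is known. The inverse temperature $\beta(\tau)=1/T$ and the momentum diffusion coefficient $\kappa(\tau)$ are unknown and positive. Introduce $ds=\kappa\,d\tau/2$, with freeze-out at $s=0$ and production at $s_0<0$. Then (1) is a case of

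$$
\partial_s f=Lf:=\nabla\cdot(\nabla f+\beta\,\mathbf v f+H\mathbf p\,f),\qquad \mathbf p\in\mathbb R^d, \tag{2}
$$

where $H(s)$ is a diagonal matrix of expansion rates. Three cases are of interest:

- **Bjorken flow:** $d=3$ and $H={\rm diag}(0,0,h_z)$, with $h_z=2/(\kappa\tau)$. The measured spectrum is $\int f\,dp_z$.
- **Isotropic expansion:** $d=3$ and $H=h\mathbb 1$.
- **The transverse model:** $d=2$ and $E=m_{\rm T}$, the mid-rapidity approximation also made in [3]. Here $f$ is the $p_{\rm T}$ spectrum itself.

A *history* is a pair $(\beta,H)$ with $\beta>0$ that is analytic on each of finitely many closed time intervals, called pieces. Jumps are allowed, and the break points are unknown. At a break point we use limits from the left.

The production spectrum $f_0$ is a finite, non-zero, positive measure. By standard parabolic theory [12], $f$ is positive and bounded for $s>s_0$. It is smooth on each piece, with polynomially bounded derivatives.

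For $d=3$, we call a solution *physical* if two conditions hold:

- $H={\rm diag}(h_\perp,h_\perp,h_z)$ with $h_z\ge h_\perp$.
- $f_0$ is a positive mixture of normalized Gaussians $\propto e^{-\alpha p_{\rm T}^2-\nu p_z^2}$ with $0<\alpha\le\nu\le\infty$, where $\nu=\infty$ stands for $\delta(p_z)$.

For $d=2$ we require $H=h\mathbb 1$ and a mixture of isotropic Gaussians.

As in superstatistics [13], these mixtures include every normalizable Tsallis distribution

$$
f_0\propto\Big[1+\frac{q-1}{T_q}(E-m)\Big]^{-q/(q-1)},\qquad q>1,\quad T_q>0, \tag{3}
$$

because (3) is completely monotone in $\mathbf p^2$. They also include $\delta(p_z)$ times (3) with $E=m_{\rm T}$. We call both forms *Tsallis production*.

Differences of solutions, and derivatives with respect to parameters, obey

$$
\partial_s u=\tilde Lu+\nabla\cdot[(\delta\beta\,\mathbf v+\delta H\,\mathbf p)f]. \tag{4}
$$

Here $f$ solves (2), $\tilde L$ belongs to any history, and $\delta\beta$ and the diagonal matrix $\delta H$ are piecewise analytic. We consider polynomially bounded $u$.

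The next two lemmas are proved in Appendices A and B.

**Lemma 1.** *Let $(s_a,s_b]$ lie within one piece of all the coefficients. Then $f$, $u$ and all their $s$-derivatives extend holomorphically to the tube $|{\rm Im}\,\mathbf p|<m$ and continuously to its closure. Each is polynomially bounded there, uniformly on compact subsets of $(s_a,s_b]$.*

**Lemma 2.** *A physical solution satisfies $f(im\,\mathbf e,s)>0$ for all $s>s_0$. Here $\mathbf e=\mathbf e_z$ for $d=3$, and $\mathbf e$ is any unit vector for $d=2$.*

The points $\mathbf p=im\,\mathbf n$, with $\mathbf n$ a real unit vector, have $E=0$. To study them, take a smooth function $Y$ on the unit sphere and define

$$
F_Y=\int f(p\,\mathbf n,s)\,Y(\mathbf n)\,d\mathbf n .
$$

We regard $F_Y$ as a function of $E$, with $p^2=E^2-m^2$. For $0\le E<m$ we take $p=i\sqrt{m^2-E^2}$.

Since $\partial_p=(p/E)\partial_E$, the radial component of the flux in (2) has angular moment $p\,j_Y$, where $j_Y$ is defined by

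$$
\partial_EF_Y=-\beta F_Y+E\,\big(j_Y-F_{(\mathbf n\cdot H\mathbf n)Y}\big). \tag{5}
$$

Integrating the tangential part of (2) by parts on the sphere gives

$$
\partial_sF_Y=\Big(d+\frac{p^2}{E}\partial_E\Big)j_Y+\frac{F_{\Delta_SY}}{p^2}-F_{H\mathbf n\cdot\nabla_SY}. \tag{6}
$$

**Lemma 3.** *$F_Y$ and $j_Y$ are smooth in $(E,s)$ up to $E=0$, and $\partial_Ej_Y=0$ there.*

*Proof.* Work on $0<E\le m/2$. By Lemma 1, every $\partial_s^kF_Y$ is bounded, for every $Y$. Solved for $\partial_Ej_Y$, equation (6) is a linear ordinary differential equation with bounded coefficient and source, both proportional to $E$. Hence $j_Y$ is bounded and $\partial_Ej_Y=O(E)$. Equation (5) then bounds $\partial_EF_Y$.

The same argument applies to all $s$-derivatives of (5) and (6). Differentiating repeatedly in $E$ bounds all higher derivatives. ∎

## 3. Results and Discussion

We first read off the state of the medium at the moment of observation. For an isotropic distribution with $F_1(0)\neq0$, write the Taylor expansion of the local slope as

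$$
\ell(E)=-\partial_E\ln f=\ell_0+\ell_1E+\ell_2E^2+\cdots .
$$

**Theorem 1 (exact thermometer).** *Let $f$ solve (2), and let $s>s_0$.*

*(a) For every $Y$ with $F_Y(0)\ne0$,*

$$
\frac1{T(s)}=-\frac{\partial_EF_Y}{F_Y}\bigg|_{E=0}. \tag{7}
$$

*Such a $Y$ exists for every physical solution.*

*(b) If $f(\cdot,s)$ is isotropic and non-zero at $E=0$, then*

$$
h:=\frac{{\rm tr}\,H}{d}=\ell_1-\frac{\ell_2}{\ell_0}. \tag{8}
$$

*If in addition the whole evolution is isotropic, then*

$$
\frac{d\beta}{ds}=d\,\ell_2+m^2\Big(\ell_0\ell_3+\ell_1\ell_2+\frac{\ell_2^2}{\ell_0}-3\ell_4\Big). \tag{9}
$$

*(c) If ${\rm tr}\,H(s)\ge0$, then $f(\cdot,s)$ is not of the Tsallis form (3).*

*Proof.* (a) Set $E=0$ in (5). A suitable $Y$ exists by Lemma 2 and the continuity in Lemma 1.

(b) Put $\rho=j_1/F_1=h+(\beta-\ell)/E$. Since $\ell_0=\beta$,

$$
\rho=h-\ell_1-\ell_2E-\ell_3E^2-\ell_4E^3-\cdots .
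$$

The condition $\partial_Ej_1(0)=0$ reads $\rho'(0)=\ell_0\rho(0)$, which is (8). For isotropic evolution, (6) becomes

$$
\partial_s\ln F_1=d\,\rho+\frac{E^2-m^2}{E}(\rho'-\ell\rho).
$$

The coefficient of $E$ on the left is $-d\beta/ds$. The coefficient of $E^2$ in $\rho'-\ell\rho$ is the bracket in (9). Comparing the coefficients of $E$ gives (9).

(c) Write (3) as a multiple of $(E+E_*)^{-\gamma}$, with $\gamma=q/(q-1)$ and $E_*=T_q/(q-1)-m$. If $E_*\le0$, this function is unbounded on the interval $0\le E<m$, contradicting Lemma 1. If $E_*>0$, equation (8) gives $h=-(\gamma+1)/E_*^2<0$. ∎

As a check, for constant $\beta$ and $h$ the stationary solution is $e^{-\beta E-hE^2/2}$. It has $\ell=\beta+hE$, in agreement with (7)–(9).

We now pass from one moment to the whole history.

**Lemma 4.** *Let $u$ solve (4) on $(s_*,0]$, with $f$ physical, and suppose that $u(\cdot,0)=0$. Then $\delta\beta$, $\delta H$ and $u$ vanish on $(s_*,0]$.*

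*Proof.* Take a piece $(s_a,s_b]$ with $u(\cdot,s_b)=0$, starting with $s_b=0$. Suppose that some derivative of $(\delta\beta,\delta H)$ is non-zero at $s_b$. Let $(b,M)$ be the first such derivative, of order $k\ge0$.

Differentiating (4) in $s$ shows that $\partial_s^iu(\cdot,s_b)=0$ for $i\le k$, and that

$$
\partial_s^{k+1}u(\cdot,s_b)=\nabla\cdot[(b\,\mathbf v+M\mathbf p)f(\cdot,s_b)]. \tag{10}
$$

This identity extends to the open tube. By Lemma 1, the angular moments of its left side stay bounded as $E\to0$. As in (6), those of its right side are

$$
\Big(d+\frac{p^2}{E}\partial_E\Big)\Big(\frac{bF_Y}{E}+F_{(\mathbf n\cdot M\mathbf n)Y}\Big)-F_{M\mathbf n\cdot\nabla_SY}. \tag{11}
$$

By Lemma 3, expression (11) equals $m^2bF_Y(0)/E^3+O(E^{-2})$. Some $F_Y(0)$ is non-zero, so $b=0$.

With $b=0$, equation (5) reduces (11) to

$$
\frac{m^2\beta}{E}\,F_{(\mathbf n\cdot M\mathbf n)Y}(0)+O(1).
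$$

Boundedness for every $Y$ requires $(\mathbf n\cdot M\mathbf n)f(im\,\mathbf n,s_b)=0$ for all $\mathbf n$. By Lemmas 1 and 2, the second factor is non-zero on an open subset of the sphere. Hence $M=0$, a contradiction.

All derivatives of $\delta\beta$ and $\delta H$ therefore vanish at $s_b$. By analyticity, both functions vanish on the piece, so $\partial_su=\tilde Lu$ there.

Introduce comoving momenta $w_i=a_ip_i$, with $\dot a_i=\tilde H_{ii}a_i$, and put $g=(1+|\mathbf w|^2)^{-N}u$ with $N$ large. Then

$$
\Big\|\partial_sg-\sum_ia_i^2\,\partial_{w_i}^2g\Big\|_{L^2}\le C\|g\|_{H^1}.
$$

The backward uniqueness theorem of Lions and Malgrange [14] states that such an inequality, with a self-adjoint, uniformly elliptic principal part that is $C^1$ in time, forces $g\equiv0$ if $g(s_b)=0$. Thus $u=0$ on the piece. If $s_a>s_*$, continuity gives $u(\cdot,s_a)=0$, and we repeat the argument on the preceding piece. ∎

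**Theorem 2 (the whole history).** *Let $f$ be a physical solution of (2). Let $\tilde f$ be any solution, with any history, production time and production spectrum. If $f(\cdot,0)=\tilde f(\cdot,0)$, then*

$$
\beta=\tilde\beta,\qquad H=\tilde H,\qquad f=\tilde f\qquad\text{for }\max(s_0,\tilde s_0)<s\le0 .
$$

*If both solutions have Tsallis production and ${\rm tr}\,H,\ {\rm tr}\,\tilde H\ge0$, then also $s_0=\tilde s_0$ and $f_0=\tilde f_0$.*

*Proof.* The difference $u=f-\tilde f$ solves (4) with $\delta\beta=\beta-\tilde\beta$ and $\delta H=H-\tilde H$. Lemma 4 gives the first statement.

If $s_0<\tilde s_0$, letting $s\downarrow\tilde s_0$ gives $f(\cdot,\tilde s_0)=\tilde f_0$. Smoothness excludes the form containing $\delta(p_z)$, and Theorem 1(c) excludes (3). The case $\tilde s_0<s_0$ is symmetric. Hence $s_0=\tilde s_0$, and letting $s\downarrow s_0$ gives $f_0=\tilde f_0$. ∎

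The theorem is not merely an extrapolation from freeze-out. It also distinguishes histories that agree at all late times and differ only during an early interval.

In Bjorken flow $h_z\,ds=d\tau/\tau$. The freeze-out distribution therefore determines

$$
T(s)=\frac1{\beta(s)},\qquad \frac{\tau(s)}{\tau_{\rm f}}=\exp\Big(-\int_s^0h_z\,ds'\Big),\qquad \kappa\tau=\frac2{h_z(s)}. \tag{12}
$$

This is the complete cooling curve as a function of $\tau/\tau_{\rm f}$. At $s=s_0$ it gives the ratio of the charm production time to the freeze-out time, the counterpart of $\tau_{\rm D}/\tau_{\rm LF}$. The law assumed in [3,5] becomes the condition $d\ln\beta/ds=h_z/3$ on the recovered functions.

In the transverse model, the $p_{\rm T}$ spectrum alone determines $T(s)$. A given $\kappa(T)$, for example from lattice QCD [15], then yields absolute times through $\tau_{\rm f}-\tau=\int_s^0 2\,ds'/\kappa$.

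Fragmentation with a known function $D(z)$ does not affect this last conclusion. It adds an independent variable $\ln z\le0$ to $\ln p_{\rm T}$. The Fourier transform of a distribution on a half-line is non-zero almost everywhere, so the convolution is injective.

Relativity is essential. If $\mathbf v$ is replaced by $\mathbf p/m$, the propagator is Gaussian [6]. The final distribution then depends on the history through only two numbers per axis, a contraction factor and a variance, and Theorem 2 fails.

A formal calculation, which no proof uses, shows what a slope at physical energy measures. For $d=2$ and $H=0$, solving (6) to first order in the cooling rate gives $\ell(E)\simeq\beta(\tau_{\rm f}-\Delta\tau)$, where

$$
\Delta\tau(E)=\frac{2T}{\kappa}\,\frac{E\,[E+m/(1+\beta m)]}{E+m}. \tag{13}
$$

Each transverse mass thus reads the temperature of a different earlier time. The delay vanishes at $E=0$, as (7) requires. The Tsallis temperature $T_q=q/\ell(m)$ samples one point of this curve.

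Analytic continuation of noisy data is unstable, but a fit with finitely many parameters needs no continuation. Consider a family of physical solutions with fixed $s_0$ and fixed break points, labelled by $\theta$ in a compact convex set $K\subset\mathbb R^r$. We call the family *regular* if:

- $(\beta,H)$ is affine in $\theta$;
- $f_0$ is $C^1$ in $\theta$, with values in $L^1\cap L^\infty$;
- the map $\theta\mapsto(\beta,H,f_0)$ and its derivative are injective.

**Theorem 3 (finitely many bins).**

*(a) For every regular family there are finitely many bins of real momentum, with freeze-out yields $N_i$, and a constant $C$ such that*

$$
|\theta-\theta'|\le C\sum_i|N_i(\theta)-N_i(\theta')|\qquad\text{for all }\theta,\theta'\in K. \tag{14}
$$

*(b) Take a regular family with $d=2$ and $H=0$, and an interior point $\theta_*$ of $K$. Use its temperature histories in three-dimensional Bjorken flow, with production $\delta(p_z)f_0(p_{\rm T})$ and $h_z=\lambda\hat h(s)$, where $\hat h>0$ is a fixed, piecewise analytic profile. There are $r$ bins in $p_{\rm T}$ such that, for all $\lambda>0$ outside a discrete set, their $p_z$-integrated yields satisfy (14) near $\theta_*$.*

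The proof is in Appendix C. Part (b) concerns the spectrum that is accessible in a boost-invariant collision. It allows any finite number of cooling parameters, together with unknown production parameters.

These results have three limitations.

1. **The model is idealized.** It assumes a uniform medium and a momentum-independent $\kappa$. It omits coalescence, hadronic rescattering and event-by-event fluctuations.
2. **The strongest statement needs more than the measured spectrum.** In three dimensions, Theorem 2 uses the full rest-frame distribution. For the $p_z$-integrated spectrum we prove only the local, generic Theorem 3(b), at given $\kappa\tau$.
3. **We do not estimate $C$.** The memory loss seen in [7,8] suggests that it is large for early times in large systems. We therefore give no numerical replacement for 0.18. The fits of [3] cannot supply one through (7)–(9), since by Theorem 1(c) the Tsallis form can only approximate an evolved distribution.

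## 4. Summary

Within relativistic Langevin dynamics, a charm distribution contains the history of the medium all the way back to production. Its slope at zero energy gives the current temperature exactly. The requirement that its time derivatives stay regular at that point fixes all derivatives of the temperature and of the expansion rates. Backward uniqueness carries this information across every piece of the history.

The earlier analyses obtained single time ratios from an assumed cooling law. Here the production-time ratio and the cooling law are both determined, as expressed in (12). Finitely many parameters of the history can be recovered stably from finitely many bins. The precision required for this in real collisions remains to be established.

## Appendix A. Continuation to complex momenta

We prove Lemma 1. Work on $[s_1,s_b]$, with $s_1>s_a$. The propagator of $\partial_sg=\Delta g+\nabla\cdot(H\mathbf pg)$ is

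$$
G=\prod_i(4\pi\sigma_i)^{-1/2}\exp\Big[-\frac{(p_i-a_ip_i')^2}{4\sigma_i}\Big].
$$

With $t=s-s'$, we have $a_i=1+O(t)$, and $\sigma_i$ lies between two positive multiples of $t$. A solution of $\partial_sg=Lg+\nabla\cdot\mathbf R$ satisfies

$$
g(s)=G(s,s_1)g(s_1)-\int_{s_1}^sds'\!\int d\mathbf p'\;\nabla_{\mathbf p'}G\cdot(\beta\,\mathbf vg+\mathbf R)(\mathbf p',s'). \tag{A.1}
$$

Use a growing tube of radius $r(s)=\min\{m,c(s-s_1)\}$, with $c>0$ arbitrary, and the norm

$$
\|g\|_s=\sup_{|{\rm Im}\,\mathbf p|<r(s)}\frac{|g(\mathbf p,s)|}{(1+|\mathbf p|)^N}.
$$

The first term of (A.1) is entire in $\mathbf p$. It is bounded in this norm because $|{\rm Im}\,\mathbf p|^2/\sigma_i=O(s-s_1)$.

In the second term, shift the contour to $\mathbf p'=\boldsymbol\xi+i\boldsymbol\eta$, where $\boldsymbol\eta={\rm Im}\,\mathbf p\;r(s')/r(s)$. Then ${\rm Im}(p_i-a_ip_i')=O(t)$. Consequently $|\nabla G|$ is at most $Ct^{-1/2}$ times a normalized real Gaussian in $\boldsymbol\xi$ of width comparable to $\sqrt t$.

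On the shifted contour,

$$
E^2=m^2-|\boldsymbol\eta|^2+|\boldsymbol\xi|^2+2i\,\boldsymbol\xi\cdot\boldsymbol\eta .
$$

Let $\xi_\parallel$ be the component of $\boldsymbol\xi$ along $\boldsymbol\eta$. Then $|E|^2\ge\max\{|\boldsymbol\xi|^2,\,2|\boldsymbol\eta||\xi_\parallel|\}$, and so

$$
|\mathbf v|\le1+\sqrt{\frac{m}{2|\xi_\parallel|}}. \tag{A.2}
$$

The Gaussian average of $|\xi_\parallel|^{-1/2}$ is $O(t^{-1/4})$, uniformly in the centre of the Gaussian. The polynomial weight is absorbed by the Gaussian. The integral operator $\mathcal K$ acting on $g$ in (A.1) therefore obeys

$$
\|\mathcal Kg\|_s\le C\int_{s_1}^s(s-s')^{-3/4}\|g\|_{s'}\,ds'. \tag{A.3}
$$

Its $n$th power is bounded by $C'^n/\Gamma(1+n/4)$. The Neumann series converges, and it coincides with $g$ at real momenta.

For each $s'<s$, the inner integral in (A.1) is entire in $\mathbf p$. Dominated convergence shows that every term of the series, and hence its sum, is continuous on the closed tube and holomorphic inside. This proves the claim for $f$, where $\mathbf R=0$.

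The derivative $\partial_s^kf$ obeys the same equation with

$$
\mathbf R=\sum_{j=1}^k\binom kj\big(\beta^{(j)}\mathbf v+H^{(j)}\mathbf p\big)\,\partial_s^{k-j}f .
$$

This source is controlled by the same estimate after increasing $N$, so induction on $k$ applies. The source in (4) and its derivatives have the same form, which covers $u$. Since $s_1>s_a$ and $c$ are arbitrary, the lemma follows. ∎

## Appendix B. Positivity at zero energy

We prove Lemma 2 for $d=3$. For $d=2$, keep only $j=0$ below and use any axis in place of $z$.

Put $U=\mathbf p^2$ and $X=p_{\rm T}^2$. Let $\mathcal C$ be the cone of integrable functions

$$
\sum_{j\ge0}X^jc_j(U),\qquad c_j\text{ completely monotone}.
$$

We use three standard facts [16]. Completely monotone functions are the positive mixtures of $e^{-\nu U}$. They are closed under products. They are also closed under composition with Bernstein functions, that is, non-negative functions with completely monotone derivative.

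The cone contains the Gaussians $e^{-\alpha X-\nu p_z^2}=e^{-\nu U}e^{(\nu-\alpha)X}$ for $\nu\ge\alpha$. Approximate the stochastic equation

$$
d\mathbf p=-(\beta\,\mathbf v+H\mathbf p)\,ds+\sqrt2\,d\mathbf W \tag{B.1}
$$

by repeating the following three steps with time step $\varepsilon$. Each preserves $\mathcal C$.

*Diffusion.* Convolution with an isotropic Gaussian maps $X^je^{-\nu U}$ to $e^{-\nu'U}$ times a polynomial in $X$. Its coefficients are non-negative, because the same is true of the moments $\langle|a\,\mathbf p_{\rm T}+\boldsymbol\xi|^{2j}\rangle$ for a centred isotropic Gaussian vector $\boldsymbol\xi$. The first diffusion step also takes the spectra containing $\delta(p_z)$ into $\mathcal C$.

*Expansion.* Set $c_\perp=e^{\varepsilon h_\perp}$ and $c_z=e^{\varepsilon h_z}\ge c_\perp$. The arguments change as

$$
X\mapsto c_\perp^2X,\qquad U\mapsto c_z^2U-(c_z^2-c_\perp^2)X .
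$$

The extra factor $e^{\nu(c_z^2-c_\perp^2)X}$ has non-negative Taylor coefficients.

*Drag.* Put $\epsilon=\varepsilon\beta$ and $\phi=(m^2+U)^{-1/2}$. An implicit Euler step maps $f$ to

$$
f\big((1+\epsilon\phi)\mathbf p\big)\,(1+\epsilon\phi)^{d-1}(1+\epsilon m^2\phi^3).
$$

The function $\phi$ is completely monotone. So are the Jacobian and the factor $(1+\epsilon\phi)^{2j}$ acquired by $X^j$. The new argument of $c_j$ is

$$
U+\frac{2\epsilon U}{\sqrt{m^2+U}}+\frac{\epsilon^2U}{m^2+U},
$$

which is a Bernstein function.

The drift in (B.1) is globally Lipschitz, so this consistent one-step scheme converges in law as $\varepsilon\to0$ [17]. Every element of $\mathcal C$ satisfies

$$
\Big(-\frac{\partial}{\partial(p_z^2)}\Big)^kf\ge0\qquad(p_z>0,\ k\ge0)
$$

in the sense of distributions. These inequalities pass to the limit.

The limit is analytic and even in $p_z$. Therefore

$$
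f(0,0,p_z,s)=\sum_kb_k\,(-p_z^2)^k,\qquad b_k\ge0 .
$$

By Lemma 1 this series converges for $|p_z|<m$. Hence $f(iy\,\mathbf e_z,s)\ge f(\mathbf 0,s)>0$ for $0\le y<m$, and by continuity also for $y=m$. ∎

## Appendix C. Recovery from finitely many bins

We prove Theorem 3. The compactness argument in (a) is standard in inverse problems [18]. The new input is Lemma 4.

**Part (a).** Formula (A.1) at real momenta shows that $f$ is $C^1$ in $\theta$, in polynomially weighted supremum norms. A directional derivative $u=\partial_ef$ solves (4) with $\tilde L=L$ and $(\delta\beta,\delta H)=\partial_e(\beta,H)$.

If $u(\cdot,0)=0$, Lemma 4 gives $\partial_e(\beta,H,f_0)=0$, and hence $e=0$. So the derivative of $\theta\mapsto f(\cdot,0)$ is injective. The map itself is injective by Theorem 2.

Enumerate the dyadic cubes in momentum space as bins. If (14) failed for every finite set of them, there would be pairs $\theta_k\ne\theta_k'$ with

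$$
\sum_{i\le k}|N_i(\theta_k)-N_i(\theta_k')|<\frac{|\theta_k-\theta_k'|}{k}.
$$

Pass to a subsequence along which $\theta_k$, $\theta_k'$ and the unit vectors along $\theta_k-\theta_k'$ converge. If the two limit points differ, they give the same final distribution. If they coincide, the derivative along the limiting unit vector vanishes. Both cases contradict the injectivity just proved.

**Part (b).** In the two-dimensional model, the $r$ functions $\partial_{\theta_j}f(\cdot,0)$ at $\theta_*$ are radial and linearly independent, by part (a). We can therefore choose $r$ annuli in $p_{\rm T}$ for which $J_\infty=\det(\partial N_i/\partial\theta_j)\ne0$. Let $J(\lambda)$ be the corresponding determinant in three-dimensional Bjorken flow.

*$J$ is analytic.* Put $w=ap_z$, with $a=\exp(\lambda\int_{s_0}^s\hat h)$. The density $g$ in the variables $(\mathbf p_{\rm T},w)$ obeys

$$
\partial_sg=\Delta_{\rm T}g+a^2\partial_w^2g+\beta\,\nabla\cdot\frac{(\mathbf p_{\rm T},w)\,g}{\sqrt{m^2+p_{\rm T}^2+w^2/a^2}} .
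$$

For complex $\lambda$ near a positive value, ${\rm Re}\,a^{\pm2}>0$. The drift is then bounded and holomorphic in $\lambda$, and the heat kernel keeps its usual $L^1$ bounds. The Duhamel series and its $\theta$-derivatives converge uniformly in $L^1$. Thus the yields are $C^1$ in $\theta$, and $J$ is real-analytic on $(0,\infty)$.

*$J(\lambda)\to J_\infty$ as $\lambda\to\infty$.* In (B.1), $|\mathbf v|\le1$ and $p_z(s_0)=0$ imply $\langle p_z^2\rangle=O(1/\lambda)$. Since $\mathbf v$ is Lipschitz, Grönwall's inequality shows that $\mathbf p_{\rm T}$ converges in mean square to the two-dimensional process driven by the same noise.

By Girsanov's formula, the derivative of a bin probability with respect to the temperature history is

$$
-\frac1{\sqrt2}\Big\langle\mathbf 1_{\rm bin}\big(\mathbf p_{\rm T}(0)\big)\int_{s_0}^0\partial_{\theta_j}\beta\;\mathbf v\cdot d\mathbf W\Big\rangle .
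$$

The stochastic integral converges in mean square. The indicator converges in probability, because the limiting law has a density. The remaining contribution, from $\partial_{\theta_j}f_0\in L^1$, converges by dominated convergence.

Hence $J$ is analytic and not identically zero, so its zeros are isolated. At every other $\lambda$, the inverse function theorem gives (14) near $\theta_*$. ∎
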